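\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\pt}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\dv}{div}

\title{Global classical solutions for Van der Waals gases:\\ all adiabatic exponents and the exact range of\\ Sobolev regularity}
\author{Claude}
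\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The compressible Euler equations for a Van der Waals gas are shown to have a global classical solution when the initial velocity is expansive and the initial density is small. The dimension $d$, the adiabatic exponent $\gamma>1$ and the Sobolev index $m>1+d/2$ are arbitrary. The data need not decay at infinity, and the entropy need not be small. We then determine when the $H^m$ regularity persists. With $\nu=\frac{\gamma+1}{\gamma-1}$, M.~L\'ecureux-Mercier obtained global $H^m$ solutions if $\nu\in\N$ or $m\le\nu$. We prove that her conclusion holds if and only if $\nu\in\N$ or $m<2\nu+\frac12$. In the variable $\rho^{(\gamma-1)/2}$ the exact threshold is $2\nu+\frac32$.

\medskip
\noindent\textit{2020 Mathematics Subject Classification:} 35L60, 35Q31, 76N10, 46E35.
\end{abstract}

\section{Introduction}

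The density $\rho\geq0$, the velocity $u$ and the entropy $s$ of an inviscid gas in $\R^d$ satisfy
\begin{equation}\label{eq:euler}
D_t\rho+\rho\dv u=0,\qquad \rho D_tu+\nabla p=0,\qquad D_ts=0,
\end{equation}
where $D_t=\pt_t+u\cdot\nabla$. Smooth solutions often break down in finite time \cite{Sideris,MUK}. For a perfect polytropic gas, D.~Serre and M.~Grassin \cite{Serre,GS,Grassin} found that they are global if the density is small and the initial velocity drives the particles apart. The velocity then stays close to the solution of
\begin{equation}\label{eq:burgers}
\pt_t\bar u+(\bar u\cdot\nabla)\bar u=0,\qquad \bar u(0)=u_0 .
\end{equation}
X.~Blanc, R.~Danchin, B.~Ducomet and \v S.~Ne\v casov\'a \cite{BDDN} proved the isentropic polytropic result for every real Sobolev index $m>1+d/2$, with no condition on the support. Global expanding flows with a physical vacuum boundary, where the sound speed is not Lipschitz, are constructed in \cite{HJ,SS,RHJ}.

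M.~L\'ecureux-Mercier \cite{Mercier} considered the Van der Waals law $p(1/\rho-b)=\mathfrak RT$ with a constant heat capacity $c_v>0$. If the entropy is measured in units of $c_v$, this law reads
\begin{equation}\label{eq:vdw}
p=(\gamma-1)\,e^{s}\Big(\frac{\rho}{1-b\rho}\Big)^{\gamma},\qquad \gamma=1+\frac{\mathfrak R}{c_v}.
\end{equation}
Throughout the paper we write
\[
\theta=\frac{\gamma-1}2,\qquad \nu=\frac{\gamma+1}{\gamma-1}>1,\qquad \sigma=\rho^\theta,\qquad \pi=\Big(\frac{\rho}{1-b\rho}\Big)^{\theta}.
\]
The main theorem of \cite{Mercier} assumes that $\pi_0$ and $s_0$ are compactly supported and small in $H^m$, that $Du_0\in L^\infty$ and $D^2u_0\in H^{m-1}$, and that (H2) below holds. It gives a solution with $(\pi,u-\bar u,s)\in C(\R_+;H^m)\cap C^1(\R_+;H^{m-1})$, provided that
\[
\nu\in\N\qquad\text{or}\qquad 1+d/2<m\le\nu .
\]
For $d=3$ this excludes every $\gamma\geq7/3$ except $\gamma=3$. The restriction comes from a term $\pi^\nu$ in the equations, which is not smooth at vacuum. We know of no later improvement of this range.

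Our first result is that global existence requires no such restriction. A \emph{classical solution} is one for which $(\sigma,u,s)$, or equivalently $(\pi,u,s)$, is $C^1$; see Definition~\ref{def:sol}. We use the norms $\|g\|_{H^m_\ul}=\sup_y\|g\|_{H^m(B(y,1))}$.

\begin{theorem}\label{thm:ex}
Let $d\geq1$, $\gamma>1$, $b\geq0$, let $m>1+d/2$ be real and let $R,\delta>0$. There exists $\eps_0>0$ with the following property. Let $f_0$ denote either $\pi_0$ or $\sigma_0$, and assume that
\begin{description}
\item[(H1)] $\|f_0\|_{H^m_\ul}+\|s_0\|_{H^m_\ul}+\|Du_0\|_{H^{m-1}_\ul}\le R$,
\item[(H2)] $\mathrm{dist}\big(\mathrm{Spec}\,Du_0(y),(-\infty,0]\big)\geq\delta$ for all $y\in\R^d$,
\item[(H3)] $0\le\rho_0\le\eps_0$.
\end{description}
Then \eqref{eq:euler}, \eqref{eq:vdw} has a unique classical solution on $\R_+\times\R^d$ with data $(\rho_0,u_0,s_0)$.
\end{theorem}

This is a special case of Theorem~\ref{thm:gen}, which also gives decay estimates and covers general pressure laws. These include the Van der Waals law with its attraction term, when it is hyperbolic near vacuum. That theorem also allows densities close to $1/b$ if the expansion is fast enough.

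Our second result says exactly when the solution remains in $H^m$.

\begin{theorem}\label{thm:reg}
Let $b>0$. In Theorem~\ref{thm:ex}, with a possibly smaller $\eps_0$, assume in addition that $f_0\in H^m$, $s_0\in H^m$ and $D^2u_0\in H^{m-2}$.
\begin{enumerate}
\item[\rm(i)] If $f_0=\pi_0$, and if $\nu\in\N$ or $m<2\nu+\frac12$, then $(\pi,u-\bar u,s)\in C(\R_+;H^m)$.
\item[\rm(ii)] If $f_0=\sigma_0$, and if $\nu\in\N$ or $m<2\nu+\frac32$, then $(\sigma,u-\bar u,s)\in C(\R_+;H^m)$.
\end{enumerate}
If $\rho_0$ and $s_0$ have compact support, these triples also belong to $C^1(\R_+;H^{m-1})$. Both ranges are optimal, endpoints included:
\begin{enumerate}
\item[\rm(iii)] Let $\nu\notin\N$, $u_0(x)=x$ and $s_0=0$. There is a nonnegative $g_*\in C_c^\infty(\R^d)$ such that, for all small $\eps>0$ and all $t>0$,
\[
\pi_0=\eps g_*\ \Longrightarrow\ \pi(t)\notin H^{2\nu+1/2},\qquad
\sigma_0=\eps g_*\ \Longrightarrow\ (u-\bar u)(t)\notin H^{2\nu+3/2}.
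\]
\end{enumerate}
\end{theorem}

Thus the conclusion of \cite[Theorem 1.1]{Mercier} holds for all the data considered there \emph{if and only if} $\nu\in\N$ or $m<2\nu+\frac12$. For $d\le3$ the interval $1+\frac d2<m<2\nu+\frac12$ is nonempty for every $\gamma>1$. In high dimension both intervals can be empty. The solution is then still global and classical, although it may leave at once every space $H^m$ with $m>1+d/2$.

For this reason Theorem~\ref{thm:ex} cannot follow from an $H^m$ estimate on the whole space. We use instead that, in coordinates moving with $\bar u$, a sound wave issued from $y$ travels during its whole life a distance at most of the order of the initial sound speed at $y$. On a ball of that size the density is almost constant and the velocity is almost affine. We solve one global problem without vacuum for each such ball, and glue the solutions. The time-weighted energy method and the gluing by finite propagation speed go back to \cite{Serre,Grassin}. The principle that waves do not reach the vacuum when the sound speed is Lipschitz is discussed in the introduction of \cite{IT}.

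Theorem~\ref{thm:reg} rests on a composition estimate. The map $g\mapsto|g|^q$ is known to act on $H^m\cap L^\infty$ for $0<m<q+\frac12$, see \cite{BM,Oswald,Kateb}. We prove that on \emph{nonnegative} functions the upper limit becomes $2q+\frac12$, and we prove a corresponding commutator estimate. Positivity enters through Glaeser's inequality \cite{Glaeser}. The use of local polynomial approximation is in the spirit of P.~Oswald's treatment of $g\mapsto|g|$ in \cite{Oswald}.

Section~\ref{sec:thermo} introduces the pressure laws and the symmetrisation. Theorems~\ref{thm:ex} and~\ref{thm:reg} are proved in Sections~\ref{sec:ex} and~\ref{sec:reg}. The proofs of the technical statements, including the composition estimate, are postponed to Section~\ref{sec:tec}.

\section{Thermodynamics and first properties}\label{sec:thermo}

\subsection{State law}

Let $p(\rho,s)$ be smooth on an open set containing $\cS=(0,\rho_*]\times[-s_*,s_*]$. Let $f=\Sigma(\rho)$ be a new density variable, where $\Sigma$ is continuous, $\Sigma(0)=0$, and $\Sigma$ is smooth with $\Sigma'>0$ for $\rho>0$. We set
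\[
c^2=\pt_\rho p,\qquad \mu=\frac{\pt_sp}{\rho c^2},\qquad \mathscr G=1+\rho\,\pt_\rho\log c,\qquad \kappa=\frac{\rho\,\Sigma'}{\Sigma}.
\]

\begin{definition}
The pair $(p,\Sigma)$ is \emph{admissible} on $\cS$ if $c^2>0$ on $\cS$ and
\begin{description}
\item[(P1)] $\kappa$, $1/\kappa$, $\mu$ and $\log(c/\Sigma)$ are bounded on $\cS$, as is each of their derivatives with respect to $(\log\rho,s)$;
\item[(P2)] there are $g_0,\rho_1>0$ such that $\mathscr G\geq1+g_0$ on $\cS\cap\{\rho\le\rho_1\}$.
\end{description}
\end{definition}

For the law \eqref{eq:vdw} we have
\[
c^2=\frac{\gamma(\gamma-1)e^s\rho^{\gamma-1}}{(1-b\rho)^{\gamma+1}},\qquad \mu=\frac{1-b\rho}\gamma,\qquad \mathscr G=\frac{\gamma+1}{2(1-b\rho)}.
\]
It is therefore admissible whenever $b\rho_*<1$, both with $f=\sigma$ and with $f=\pi$.

\begin{remark}
Add the attraction term $-a\rho^2$, $a>0$, to \eqref{eq:vdw}. Then
\[
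c^2/\sigma^2=\gamma(\gamma-1)e^s(1-b\rho)^{-\gamma-1}-2a\rho^{2-\gamma}.
\]
For $\gamma\le2$ and $b\rho_*<1$, this law is admissible if the right-hand side has a positive lower bound on $\cS$. For $\gamma<2$ this holds as soon as $\rho_*$ is small. For $\gamma>2$ the equations are not hyperbolic at low density.
\end{remark}

\subsection{Classical solutions}

We introduce a parameter $\lambda\geq1$ and consider
\begin{equation}\label{eq:lam}
D_t\rho+\rho\dv u=0,\qquad D_tu+\lambda^{-2}c^2(\nabla\log\rho+\mu\nabla s)=0,\qquad D_ts=0 .
\end{equation}
If $(\rho,u,s)$ solves \eqref{eq:lam}, then $(\rho,\lambda u,s)(\lambda t,x)$ solves \eqref{eq:euler} with initial velocity $\lambda u_0$. In the vacuum we follow the convention of \cite{MUK,Grassin,Mercier}.

\begin{definition}\label{def:sol}
A \emph{classical solution} is a triple $(\rho,u,s)$ with $\rho\geq0$ and $(f,u,s)\in C^1$, which satisfies \eqref{eq:lam} where $\rho>0$, and $D_tu=0$, $D_ts=0$ where $\rho=0$.
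\end{definition}

Where $f>0$ we have $D_tf=-\kappa f\dv u$. By Gronwall's lemma, a trajectory of $u$ thus lies either entirely in the vacuum or entirely outside it. In the first case it is a straight line, on which $u$ and $s$ are constant.

\subsection{Symmetrisation}

We use a variant of the symmetrisation of \cite{MUK,Mercier}. Consider a classical solution with $(\rho,s)\in\cS$ where $\rho>0$, for an admissible law. Put $\Theta=c^2/(\lambda\kappa f)^2$, and $\Theta=1$ in the vacuum. For $Z=(Z_1,Z_2,Z_3)$ with values in $\R\times\R^d\times\R$, let
\begin{align*}
\cL Z&=\big(D_tZ_1+\kappa f\dv Z_2,\ \ D_tZ_2+\Theta\kappa f(\nabla Z_1+\mu\kappa f\nabla Z_3),\ \ D_tZ_3\big),\\
\cQ(Z)&=\Theta\,(Z_1+\mu\kappa fZ_3)^2+|Z_2|^2+Z_3^2 .
\end{align*}
The equations read $\cL(f,u,s)=0$, and $\cQ(Z)$ is comparable to $|Z|^2$.

\begin{lemma}\label{lem:L2}
Let $Z$ be $C^1$, let $\psi\geq0$ be locally Lipschitz, and assume that one of them has compact support in $[0,T]\times\R^d$. Then
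\[
\frac{d}{dt}\int\psi\,\cQ(Z)\le\int\big(D_t\psi+\lambda^{-1}c\,|\nabla\psi|\big)\cQ(Z)+C\int\psi\,\big(|Z|^2+|\cL Z|^2\big).
\]
The constant depends only on $\lambda$, on the bounds in {\rm(P1)}, and on bounds for $f$, $\nabla f$, $Du$, $\nabla s$ on that support.
\end{lemma}

\begin{proof}
By (P1), $\mu\kappa f$ and $\Theta\kappa f$ are Lipschitz functions of $(f,s)$ down to $f=0$. Moreover $D_t\Theta$ and $D_t(\mu\kappa f)$ are $O(|\dv u|)$ along each trajectory. With $P=Z_1+\mu\kappa fZ_3$, the quantities
\[
D_tP+\kappa f\dv Z_2,\qquad D_tZ_2+\Theta\kappa f\nabla P,\qquad D_tZ_3
\]
are therefore $O(|Z|+|\cL Z|)$. Hence $D_t\cQ+\dv(2\Theta\kappa fPZ_2)=O(|Z|^2+|\cL Z|^2)$ almost everywhere. Also $|2\Theta\kappa fPZ_2|\le\lambda^{-1}c\,\cQ$. We conclude by the transport formula $\frac d{dt}\int g=\int(D_tg+g\dv u)$ and an integration by parts.
\end{proof}

\subsection{Local existence and classical estimates}

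Let $m>1+d/2$. We use the following standard result, see \cite{Kato} and \cite[Chapter 16]{Taylor}.

\begin{theorem}\label{thm:kato}
Consider a system $\pt_tV+\sum_jA_j(t,x,V)\pt_jV=B(t,x,V)$, where $V$ ranges in an open convex set $\mathcal U\ni0$ and $B(t,x,0)=0$. Assume that it has a Friedrichs symmetriser $S$, and that $A_j$, $B$, $S$, $S^{-1}$ and each of their derivatives are bounded when $(t,V)$ stays in a compact set. Then data in $H^m$ with values in a compact subset of $\mathcal U$ give a local solution in $C_tH^m\cap C^1_tH^{m-1}$. It can be continued as long as it is bounded in $H^m$ and stays in a compact subset of $\mathcal U$.
\end{theorem}

We also use Moser's estimates \cite[Chapter 2]{BCD}. First, $\|g_1g_2\|_{H^m}\le C(\|g_1\|_\infty\|g_2\|_{H^m}+\|g_2\|_\infty\|g_1\|_{H^m})$. Second, if $F$ is smooth and $F(0)=0$, then $g\mapsto F(g)$ is continuous on $H^m$, and $\|F(g)\|_{H^m}\le C\|g\|_{H^m}$ with $C$ depending only on $\|g\|_\infty$ and on bounds for the derivatives of $F$.

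For $\Lambda=(1-\Delta)^{m/2}$, the Kato--Ponce inequality \cite{KP} gives
\begin{equation}\label{eq:KP}
\|[\Lambda,\phi]\nabla g\|_2\le C\|\phi\|_{H^m}\|g\|_{H^m}.
\end{equation}
Let $(\Delta_j)_{j\geq-1}$ be the Littlewood--Paley blocks. For a sequence of functions put $|g_j|_m^2=\sum_j4^{jm}\|g_j\|_2^2$, so that $|\Delta_jg|_m\approx\|g\|_{H^m}$. By \cite[Lemma 2.100]{BCD}, for any integer $k>m$,
\begin{equation}\label{eq:LP}
\begin{aligned}
\big|[\Delta_j,\phi]\nabla g\big|_m&\le C\big(\|\nabla\phi\|_\infty\|g\|_{H^m}+\|\nabla g\|_\infty\|\nabla\phi\|_{H^{m-1}}\big),\\
\big|[\Delta_j,\phi]\nabla g\big|_m&\le C\|\nabla\phi\|_{W^{k,\infty}}\|g\|_{H^m}.
\end{aligned}
\end{equation}

\subsection{The pressureless flow}

Under (H1) and (H2), the matrices $A=Du_0(y)$ lie in a compact set on which $(1-\tau)I+\tau A$ is invertible for all $\tau\in[0,1]$. Taking $\tau=t/(1+t)$ and setting $G=(I+tA)^{-1}$, we obtain
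\begin{equation}\label{eq:G}
|G|\le\frac{C_1}{1+t},\qquad \det(I+tA)\approx(1+t)^d,\qquad AG=\frac{I+(A-I)G}{1+t}.
\end{equation}
By Hadamard's theorem, $X(t,y)=y+tu_0(y)$ is a $C^1$ diffeomorphism of $\R^d$ for each $t\geq0$. Let $Y(t,\cdot)$ be its inverse. Then $\bar u=u_0(Y)$ solves \eqref{eq:burgers}, and
\[
\pt_tY+(\bar u\cdot\nabla)Y=0,\qquad |DY|\le \frac{C_1}{1+t},\qquad D\bar u(t,X(t,y))=AG .
\]

\section{Proof of Theorem~\ref{thm:ex}}\label{sec:ex}

We prove a more general statement. Fix $0<\alpha_0<\min(1,m-1-d/2)$, and set
\[
\alpha=\frac{\alpha_0}{1+\alpha_0},\qquad \beta=\tfrac12\min\big(1,\,dg_0,\,d\inf\kappa\big).
\]

\begin{theorem}\label{thm:gen}
Let $(p,\Sigma)$ be admissible on $\cS$. Let $0<\rho_\sharp<\rho_*$, $0\le s_\sharp<s_*$, $m>1+d/2$ and $R,\delta>0$. There are $\eps_1,C>0$, depending only on these numbers, on $d$ and on the constants in {\rm(P1), (P2)}, with the following property. Let $\lambda\geq1$. Assume {\rm(H1)} with $f_0=\Sigma(\rho_0)$, {\rm(H2)}, and, for all $y\in\R^d$ and $t\geq0$,
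\begin{equation}\label{eq:hyp}
|s_0(y)|\le s_\sharp,\qquad 0\le\frac{\rho_0(y)}{\det(I+tDu_0(y))}\le\rho_\sharp,\qquad r(y):=\frac{f_0(y)}\lambda\le\eps_1 .
\end{equation}
Then \eqref{eq:lam} has a global classical solution with data $(\rho_0,u_0,s_0)$, which is unique on every interval $[0,T]$. At the point $(t,X(t,y))$ it satisfies
\begin{equation}\label{eq:est}
\begin{gathered}
\tfrac12\rho_0(y)\le\rho\,\det(I+tDu_0(y))\le2\rho_0(y),\\
|u-\bar u|\le \frac{Cr(y)^{1+\alpha}}{(1+t)^{\beta}},\qquad |D(u-\bar u)|+\frac{|\nabla f|}\lambda\le \frac{Cr(y)^{\alpha}}{(1+t)^{1+\beta}}.
\end{gathered}
\end{equation}
\end{theorem}

Theorem~\ref{thm:ex} is the case $\lambda=1$. Indeed $s_0$ is bounded by (H1), and the other two conditions in \eqref{eq:hyp} follow from (H3) and \eqref{eq:G}.

\begin{remark}
For large $\lambda$ the last condition in \eqref{eq:hyp} is automatic. For example, take the law \eqref{eq:vdw} and any $\sigma_0,s_0\in H^m_\ul$ with $b\sup\rho_0<1$. Then the initial velocity $\lambda x$ gives a global classical solution of \eqref{eq:euler} for all large $\lambda$.
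\end{remark}

\subsection{Energy estimates near an affine flow}

Fix $y_0$ with $\rho_0(y_0)>0$. Write $r=r(y_0)$, $A=Du_0(y_0)$, $G=(I+tA)^{-1}$ and $\bar\rho(t)=\rho_0(y_0)\det G$. We introduce a coordinate $z$ and unknowns $(\ell,w,\zeta)(t,z)$ by
\begin{equation}\label{eq:change}
\begin{gathered}
x=X(t,y_0)+r(I+tA)z,\\
\rho=\bar\rho\,e^{\ell},\qquad u=u_0(y_0)+rAz+rw,\qquad s=s_0(y_0)+\zeta .
\end{gathered}
\end{equation}
With $\nabla_G=G^{\mathsf T}\nabla_z$ we have $\nabla_x=r^{-1}\nabla_G$ and $D_t=\pt_t+w\cdot\nabla_G$. System \eqref{eq:lam} becomes
\begin{equation}\label{eq:loc}
\left\{\begin{aligned}
&D_t\ell+\nabla_G\cdot w=0,\\
&D_tw+AGw+\hat c^2(\nabla_G\ell+\mu\nabla_G\zeta)=0,\\
&D_t\zeta=0,
\end{aligned}\right.
\qquad \hat c=\frac{c(\rho,s)}{\lambda r}=\frac{c(\rho,s)}{\Sigma(\rho_0(y_0))}.
\end{equation}
Let $\bar c(t)>0$ be the value of $\hat c$ at $\ell=\zeta=0$. By (P1) and \eqref{eq:G},
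\begin{equation}\label{eq:cbar}
\bar c(t)\le C\,\frac{\Sigma(\bar\rho(t))}{\Sigma(\rho_0(y_0))}\le C(1+t)^{-2\beta}.
\end{equation}
We measure the solution by $N(t)=\bar c\,\|(\ell,\zeta)\|_{H^m}+\|w\|_{H^m}$.

\begin{proposition}\label{prop:aff}
There are $\eta_0,C>0$, independent of $y_0$ and $\lambda$, with the following property. If $\eta:=\|(\ell,w,\zeta)(0)\|_{H^m}\le\eta_0$, then \eqref{eq:loc} has a global solution in $C_tH^m\cap C^1_tH^{m-1}$, with $(\rho,s)\in\cS$, $|\ell|\le\log2$ and
\begin{equation}\label{eq:boot}
\|\ell\|_\infty+\|\zeta\|_{H^m}+(1+t)^\beta N\le C\eta .
\end{equation}
\end{proposition}

\begin{proof}
The quadratic form $\hat c^2(Z_1+\mu Z_3)^2+|Z_2|^2+Z_3^2$ symmetrises \eqref{eq:loc}, so Theorem~\ref{thm:kato} applies. Assume that the left side of \eqref{eq:boot} is at most $\eta_1$ on $[0,T]$. Here $\eta_1\le1$ is fixed, and so small that this forces
\[
|\ell|\le\log 2,\qquad \rho\le\tfrac12(\rho_\sharp+\rho_*),\qquad |s|\le\tfrac12(s_\sharp+s_*).
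\]
We prove \eqref{eq:boot} on $[0,T]$ with $C$ independent of $T$. The proposition then follows by continuation, with $\eta_0=\eta_1/(2C)$.

\emph{Entropy.} By \eqref{eq:KP} and \eqref{eq:G}, $\frac d{dt}\|\zeta\|_{H^m}\le C(1+t)^{-1-\beta}\|\zeta\|_{H^m}$. Hence $\|\zeta\|_{H^m}\le C\eta$.

\emph{Coefficients.} By (P1), $\log(\hat c/\bar c)$ and $\mu$ are functions of $(\ell,\zeta)$ which are bounded with all their derivatives, uniformly in $t$. So $\hat c\approx\bar c$. If $\bar\mu$ is the value of $\mu$ at $\ell=\zeta=0$, Moser's estimate gives
\begin{equation}\label{eq:coef}
\|\hat c^2-\bar c^2\|_{H^m}+\|\hat c^2\mu-\bar c^2\bar\mu\|_{H^m}+\bar c^2\|\mu-\bar\mu\|_{H^m}\le C\bar cN .
\end{equation}
Note that the constant involves $\ell$ only through $\|\ell\|_\infty$. Next,
\[
\dv_xu=\mathrm{tr}(AG)+\nabla_G\cdot w=\frac d{1+t}+O\big((1+t)^{-1-\beta}\big).
\]
Since $\rho\le C(1+t)^{-d}$, condition (P2) applies after a fixed time. Thus
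\begin{equation}\label{eq:damp}
D_t\log\hat c=-(\mathscr G-1)\dv_xu\le-\frac{\beta}{1+t}+\frac C{(1+t)^{1+\beta}},\qquad |D_t\mu|\le\frac C{1+t}.
\end{equation}

\emph{Energy.} Put $P=\Lambda\ell+\mu\Lambda\zeta$ and $W=\Lambda w$. Then
\[
D_tP+\nabla_G\cdot W=R_1,\qquad D_tW+AGW+\hat c^2\nabla_GP=R_2,
\]
where
\begin{align*}
R_1&=(D_t\mu)\Lambda\zeta-[\Lambda,w]\cdot\nabla_G\ell-\mu[\Lambda,w]\cdot\nabla_G\zeta,\\
R_2&=\hat c^2(\nabla_G\mu)\Lambda\zeta-[\Lambda,w]\cdot\nabla_Gw-[\Lambda,\hat c^2]\nabla_G\ell-[\Lambda,\hat c^2\mu]\nabla_G\zeta .
\end{align*}
From \eqref{eq:KP}, \eqref{eq:coef} and \eqref{eq:damp} we get
\[
\bar c\|R_1\|_2+\|R_2\|_2\le\frac C{1+t}\big(\bar c\|\zeta\|_{H^m}+N^2\big),\qquad |\nabla_G\hat c^2|\le\frac{C\hat cN}{1+t}.
\]
Let $E^2=\int(\hat c^2P^2+|W|^2)\,dz$. The usual computation, justified by Friedrichs mollifiers, gives
\begin{align*}
\frac12\frac{dE^2}{dt}=\int\Big(&(D_t\log\hat c)\,\hat c^2P^2-AGW\cdot W+\tfrac12(\nabla_G\cdot w)(\hat c^2P^2+|W|^2)\\
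&+P\,W\cdot\nabla_G\hat c^2+\hat c^2PR_1+W\cdot R_2\Big)\,dz .
\end{align*}
We have $N\le(1+t)^{-\beta}$ and $N\le C(E+\bar c\|\zeta\|_{H^m})$. Using \eqref{eq:G}, \eqref{eq:cbar} and \eqref{eq:damp}, we find
\[
\frac{dE}{dt}+\frac\beta{1+t}E\le\frac{CE}{(1+t)^{1+\beta}}+\frac{C\eta}{(1+t)^{1+2\beta}}.
\]
Gronwall's lemma gives $(1+t)^\beta E\le C\eta$, hence $(1+t)^\beta N\le C\eta$. Finally $|D_t\ell|\le C\eta(1+t)^{-1-\beta}$, so $\|\ell\|_\infty\le C\eta$.
\end{proof}

\subsection{Localisation of the data}

The next lemma is proved in Section~\ref{sec:lem}.

\begin{lemma}\label{lem:scale}
Let $\chi\in C_c^\infty(\R^d)$ and $\|\nabla g\|_{H^{m-1}_\ul}\le R$. Set
\[
g_r(z)=r^{-1}\big(g(y_0+rz)-g(y_0)\big)-\nabla g(y_0)\cdot z .
\]
If $r$ is small, depending only on $\chi$, then $\|\chi g_r\|_{H^m}\le C_\chi R\,r^{\alpha_0}$.
\end{lemma}

Let $L\geq2$ be a constant to be chosen, and let $\chi\in C_c^\infty$ equal $1$ on $B(0,L)$. By (H1), $\nabla f_0$ is $\alpha_0$-H\"older continuous. Since $f_0\geq0$, it follows that
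\[
0\le f_0(y_0)-\tau|\nabla f_0(y_0)|+C\tau^{1+\alpha_0}\qquad\text{for all }\tau>0 .
\]
Hence $|\nabla f_0(y_0)|\le Cf_0(y_0)^\alpha\le C\lambda r^\alpha$. By Lemma~\ref{lem:scale}, the function
\[
\phi(z)=\chi(z)\Big(\frac{f_0(y_0+rz)}{f_0(y_0)}-1\Big)=\frac{\chi(z)}\lambda\big(\nabla f_0(y_0)\cdot z+(f_0)_r(z)\big)
\]
satisfies $\|\phi\|_{H^m}\le C_Lr^\alpha$. We define data for \eqref{eq:loc} by
\[
\Sigma\big(\rho_0(y_0)e^{\ell(0)}\big)=f_0(y_0)(1+\phi),\qquad w(0)=\chi\,(u_0)_r,\qquad \zeta(0)=\chi\,\big(s_0(y_0+r\,\cdot)-s_0(y_0)\big).
\]
For small $\phi$, (P1) shows that $\ell(0)$ is a smooth function of $\phi$, vanishing at $0$, with uniformly bounded derivatives. Therefore $\eta\le C_Lr^\alpha$.

If $\eps_1$ is small, depending on $L$, Proposition~\ref{prop:aff} and \eqref{eq:change} give a global classical solution $U^{y_0}=(\rho^{y_0},u^{y_0},s^{y_0})$ of \eqref{eq:lam} without vacuum. Its data are equal to $(\rho_0,u_0,s_0)$ on $B(y_0,Lr)$.

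\subsection{Local uniqueness}

\begin{proposition}\label{prop:uni}
One can choose $L$, and then $\eps_1$, so that the following holds for every $y_0$ with $\rho_0(y_0)>0$. If a classical solution on $[0,T]$ has the same data as $U^{y_0}$ on $B(y_0,Lr/2)$, then it equals $U^{y_0}$ wherever $|Y-y_0|<r$.
\end{proposition}

\begin{proof}
Let $x=X(t,y)$ with $|y-y_0|\le Lr$, and put $e=u_0(y)-u_0(y_0)-A(y-y_0)$. For $\eps_1$ small, $|e|\le C(Lr)^{1+\alpha_0}\le r$. The coordinate $z$ of $x$ is given by $rz=y-y_0+tGe$. Hence
\[
\bar u(t,x)-u_0(y_0)-rAz=e-tAGe=Ge .
\]
At this point the velocity and the sound speed of $U^{y_0}$ therefore satisfy
\[
|u^{y_0}-\bar u|+\lambda^{-1}c\le r|w|+|Ge|+r\hat c\le C_0\,r(1+t)^{-\beta}.
\]
The constant $C_0$ does not depend on $L$, because $\eta\le\eta_0$. Choose $L=2+2C_0C_1/\beta$ and
\[
\psi=\Big(\frac{Lr}2-|Y-y_0|-C_0C_1r\int_0^t\frac{d\tau}{(1+\tau)^{1+\beta}}\Big)_+ .
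\]
Since $Y$ is transported by $\bar u$ and $|DY|\le C_1/(1+t)$, we have $D_t\psi+\lambda^{-1}c|\nabla\psi|\le0$ almost everywhere. Moreover $\psi>0$ where $|Y-y_0|<r$.

Let $Z$ be the difference of the two solutions in the variables $(f,u,s)$, and let $\cL$ be the operator attached to $U^{y_0}$. On the compact support of $\psi$ we have $|\cL Z|\le C|Z|$. Indeed, where $|Z|$ is small this follows by subtracting the two systems, and elsewhere it holds because $\cL Z$ is bounded. Lemma~\ref{lem:L2} and Gronwall's lemma give $\psi Z=0$.
\end{proof}

\subsection{Conclusion}

\paragraph{Gluing.} On the open set $\Omega=\{\rho_0(Y)>0\}$ we define
\[
(\rho,u,s)(t,x)=U^{Y(t,x)}(t,x).
\]
If $y_1$ is close to $y_0$, then $B(y_1,Lr(y_1))\supset B(y_0,Lr(y_0)/2)$. By Proposition~\ref{prop:uni}, $U^{y_1}=U^{y_0}$ on $\{|Y-y_0|<r(y_0)\}$. So $(\rho,u,s)$ coincides with $U^{y_0}$ when $Y$ is close to $y_0$. It is thus a $C^1$ solution in $\Omega$, with the prescribed data.

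The point $(t,X(t,y_0))$ corresponds to $z=0$. There
\[
\rho=\bar\rho e^\ell,\qquad u-\bar u=rw,\qquad D(u-\bar u)=(D_zw)G,\qquad \lambda^{-1}|\nabla f|\le C\bar c\,|\nabla_G\ell| .
\]
Hence \eqref{eq:est} follows in $\Omega$ from \eqref{eq:boot} and $\eta\le Cr^\alpha$.

\paragraph{Extension to the vacuum.} Outside $\Omega$ we set $(\rho,u,s)=(0,\bar u,s_0(Y))$. Let $V=(f,u-\bar u)$. By \eqref{eq:est}, $|V|\le Cf_0(Y)$. The function $f_0(Y)$ is $C^1$, and it vanishes with its differential outside $\Omega$, since $f_0\geq0$. So $V$ is differentiable, with zero differential, at every point outside $\Omega$.

In $\Omega$ we have $|D_xV|\le C\lambda\,r(Y)^\alpha$ by \eqref{eq:est}. We also have $|D_tV|\le C\lambda\,r(Y)$, because
\[
D_tf=-\kappa f\dv u,\qquad D_t(u-\bar u)=-((u-\bar u)\cdot\nabla)\bar u-r\hat c^2(\nabla_G\ell+\mu\nabla_G\zeta).
\]
Thus the differential of $V$ tends to zero at the boundary of $\Omega$. Consequently $f$ and $u$ are $C^1$ on $\R_+\times\R^d$, and $D_tu=0$ in the vacuum.

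Since $Du$ is bounded, the flow $\Phi_t$ of $u$ is a $C^1$ diffeomorphism of $\R^d$. The lines $X(t,y)$ with $\rho_0(y)=0$ are trajectories, so both $\Omega$ and its complement are invariant. On each of them $s$ is constant along trajectories. Hence $s=s_0\circ\Phi_t^{-1}$ is $C^1$, and we have a classical solution.

\paragraph{Uniqueness.} Consider another classical solution with the same data. It agrees with ours on each line $X(t,y)$ with $\rho_0(y)>0$, by Proposition~\ref{prop:uni}. It agrees with ours on the other lines by the observation following Definition~\ref{def:sol}. This proves Theorem~\ref{thm:gen}. \qed

\section{Proof of Theorem~\ref{thm:reg}}\label{sec:reg}

From now on $\lambda=1$ and the pressure is \eqref{eq:vdw}. In the variable $\sigma$ the equations are
\begin{equation}\label{eq:sigma}
D_t\sigma+\theta\sigma\dv u=0,\qquad D_tu+e^s\big(\nabla h(\sigma)+k(\sigma)\nabla s\big)=0,\qquad D_ts=0,
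\end{equation}
where $k(\rho^\theta)=p(\rho,0)/\rho$ and $h(\rho^\theta)=\int_0^\rho\pt_\rho p(\varrho,0)\,d\varrho/\varrho$. Each of $h$ and $k$ is the product of $\sigma^2$ with an analytic function of $b\rho=b\sigma^{\nu-1}$. In particular
\begin{equation}\label{eq:h}
h(\sigma)=\gamma\sigma^2+(\gamma^2-1)b\,\sigma^{\nu+1}+O(\sigma^{2\nu}),\qquad k(\sigma)=(\gamma-1)\sigma^2+O(\sigma^{\nu+1}),
\end{equation}
and these expansions may be differentiated. The operator $\cL$ will always be taken with $f=\sigma$. Its second component is $D_tZ_2+e^s(h'(\sigma)\nabla Z_1+k(\sigma)\nabla Z_3)$.

We say that $F$ is \emph{of order $q$} if $F(0)=0$, $F$ is smooth on $(0,\infty)$, and $|F^{(i)}(z)|\le C_iz^{q-i}$ for all $i\geq0$. Functions used only on a bounded interval are tacitly cut off outside it. The following estimate is proved in Section~\ref{sec:comp}.

\begin{proposition}\label{prop:comp}
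Let $m>d/2$, let $F$ be of order $q$, and let $g\in H^m(\R^d)$ satisfy $0\le g\le B$.
\begin{enumerate}
\item[\rm(a)] If $q\geq1$ and $m<2q+\frac12$, then $\|F(g)\|_{H^m}\le C\|g\|_{H^m}$. If moreover $q>1$, then $g\mapsto F(g)$ is continuous in $H^m$ on the set of such functions.
\item[\rm(b)] If $q\geq2$, $m+1<2q+\frac12$ and $\|\nabla g\|_\infty\le B$, then
\[
\big|\nabla\Delta_jF(g)-F'(g)\nabla\Delta_jg\big|_m\le C\|g\|_{H^m}.
\]
\end{enumerate}
The constant $C$ depends only on $d$, $m$, $q$, $B$ and the constants $C_i$.
\end{proposition}

\subsection{Propagation of regularity}

We first prove (ii). The argument also covers $b=0$ with any $m>1+d/2$, a case needed later.

\paragraph{A smooth reference velocity.} Let $v_0=\chi(D/n_0)u_0$, where $\chi\in C_c^\infty$ is radial and equals $1$ near $0$. Then $Dv_0$ is bounded with all its derivatives, and $u_0-v_0\in H^m$ because $\Delta u_0\in H^{m-2}$. Since $Du_0$ is uniformly continuous, $v_0$ satisfies (H2) with $\delta/2$ for large $n_0$. Let $\bar v$ be the solution of \eqref{eq:burgers} with data $v_0$. Then $D\bar v$ is bounded with all its space derivatives on each interval $[0,T]$.

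It suffices to show that $V=(\sigma,w,s)\in C(\R_+;H^m)$, where now $w=u-\bar v$. Indeed, the same statement for the data $(0,u_0,0)$ gives $\bar u-\bar v\in C(\R_+;H^m)$.

\paragraph{Regularisation of the pressure.} If $\nu\in\N$ or $b=0$, then $h$ and $k$ are smooth at $0$ and we put $p_n=p$. Otherwise we put
\[
p_n=(\gamma-1)e^s\rho^\gamma\big(1-b\rho\,\vartheta(n\rho)\big)^{-\gamma},
\]
where $\vartheta$ is smooth, $0\le\vartheta\le1$, $\vartheta=0$ on $[0,1]$ and $\vartheta=1$ on $[2,\infty)$. We have $|(\rho\pt_\rho)^i(\rho\,\vartheta(n\rho))|\le C_i\rho$ uniformly in $n$. Hence, for a small $\rho_*$, the laws $p_n$ are admissible with uniform constants, for both choices of $f$. The corresponding functions $h_n-\gamma\sigma^2$ and $k_n-(\gamma-1)\sigma^2$ vanish near $0$ and are of order $\nu+1$, uniformly in $n$. Also $h_n'\to h'$ and $k_n\to k$ uniformly.

For $\eps_0$ small, independently of $n$, Theorem~\ref{thm:gen} gives a global classical solution $V^n$ for the pressure $p_n$, with the given data. By \eqref{eq:est} and the transport equation for $s$, it satisfies $\rho\le\rho_*/2$ and
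\begin{equation}\label{eq:lip}
\|(\sigma,s,\nabla\sigma,Dw,\nabla s)\|_{L^\infty([0,T]\times\R^d)}\le C_T,
\end{equation}
uniformly in $n$. In the coordinates $x=y+tv_0(y)$, the system for $V^n$ satisfies the assumptions of Theorem~\ref{thm:kato}. Its symmetriser is $\cQ$, and all coefficients extend smoothly across $\sigma=0$ (here we take the smooth extension of $\Theta$). This change of coordinates preserves $C_tH^m$. The local $H^m$ solution has $\sigma\geq0$ by the first equation, so it is classical, and it equals $V^n$ by uniqueness.

\paragraph{Energy estimates.} We work on the life span of this $H^m$ solution, within $[0,T]$, and omit the index $n$. We have $\cL\Delta_jV=-(F_j^1,F_j^2,F_j^3)$, where
\begin{align*}
F_j^1&=[\Delta_j,u]\cdot\nabla\sigma+\theta[\Delta_j,\sigma]\dv w+\theta\Delta_j(\sigma\dv\bar v),\\
F_j^2&=[\Delta_j,u]\cdot\nabla w+\Delta_j((w\cdot\nabla)\bar v)+[\Delta_j,e^s]\nabla h(\sigma)+[\Delta_j,e^sk(\sigma)]\nabla s\\
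&\quad+e^s\big(\nabla\Delta_jh(\sigma)-h'(\sigma)\nabla\Delta_j\sigma\big),\\
F_j^3&=[\Delta_j,u]\cdot\nabla s .
\end{align*}
We claim that, uniformly in $n$,
\[
\|h(\sigma)\|_{H^m}+\|k(\sigma)\|_{H^m}+\big|\nabla\Delta_jh(\sigma)-h'(\sigma)\nabla\Delta_j\sigma\big|_m\le C_T\|\sigma\|_{H^m}.
\]
For fixed smooth $h$ and $k$ this follows from Moser's estimate and \eqref{eq:LP}, since the last sequence is $[\Delta_j,h'(\sigma)]\nabla\sigma$. This settles the cases $\nu\in\N$ and $b=0$. In the remaining case it settles the quadratic parts of $h$ and $k$. The other parts are covered by Proposition~\ref{prop:comp} with $q=\nu+1$, because $m+1<2q+\frac12$ is exactly $m<2\nu+\frac32$.

Now write $u=\bar v+w$ and use \eqref{eq:LP}, \eqref{eq:lip} and Moser's estimates. We get $|F_j|_m\le C_T\|V\|_{H^m}$. Apply Lemma~\ref{lem:L2} to $Z=\Delta_jV$, with cut-off functions $\psi=\psi_1(x/M)$ and $M\to\infty$. The term containing the derivatives of $\psi$ tends to zero, since $u$ grows at most linearly. After Gronwall's lemma and summation over $j$ we find
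\[
\sum_j4^{jm}\sup_{[0,t]}\|\Delta_jV\|_2^2\le C_T\|V(0)\|^2_{H^m}+C_T\int_0^t\|V\|_{H^m}^2 .
\]
So $\|V^n\|_{H^m}$ stays bounded and the $H^m$ solution is global. Moreover
\begin{equation}\label{eq:CL}
\sum_j4^{jm}\sup_{[0,T]}\|\Delta_jV^n\|_2^2\le C_T\qquad\text{uniformly in }n .
\end{equation}

\paragraph{Passage to the limit.} The $V^n$ are bounded in $L^\infty(0,T;C^{1,\alpha_0})$, and the $\pt_tV^n$ are locally bounded. A subsequence therefore converges in $C([0,T];C^1_{\rm loc})$. By the equations, the time derivatives converge locally uniformly as well. The limit is a classical solution of \eqref{eq:sigma}, so it is $V$. By Fatou's lemma, $V$ satisfies \eqref{eq:CL}.

The equations give $D_tV\in L^\infty(0,T;L^2)$. Hence $V(t)\circ\Phi_t$ is continuous in $L^2$, and so is $V(t)$. Each $\Delta_jV$ is then continuous in $H^m$, and $\sum_j\Delta_jV$ converges in $H^m$ uniformly in time by \eqref{eq:CL}. This proves (ii).

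\paragraph{Conclusion.} We have $\pi=\Pi(\sigma)$, where
\[
\Pi(z)=z(1-bz^{\nu-1})^{-\theta},\qquad \Pi^{-1}(z)=z(1+bz^{\nu-1})^{-\theta}.
\]
Both maps are smooth if $\nu\in\N$. In general they differ from the identity by a function of order $\nu$. In case (i), Proposition~\ref{prop:comp}(a) or Moser's estimate thus gives $\sigma_0\in H^m$. The argument above yields $(\sigma,u-\bar u,s)\in C(\R_+;H^m)$, and then $\pi\in C(\R_+;H^m)$ for the same reason.

If $\rho_0$ and $s_0$ have compact support, then so does $(\sigma,u-\bar u,s)$ on $[0,T]$. The functions $h(\sigma)$, $k(\sigma)$ and, in case (i), $\pi^\nu$ are continuous in $H^m$. The $C^1_tH^{m-1}$ regularity then follows from \eqref{eq:sigma}, \eqref{eq:burgers} and $D_t\pi+\theta(\pi+b\pi^\nu)\dv u=0$, since $H^{m-1}$ is an algebra.

\subsection{Loss of regularity}

We now prove (iii). Here $s=0$ and $\bar u=x/(1+t)$. We write $y=x/(1+t)$ and take
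\[
g_*(y)=y_1^2\exp\Big(-\frac1{1-|y|^2}\Big)\ \text{ for }|y|<1,\qquad g_*(y)=0\ \text{ for }|y|\geq1,\qquad g=\eps g_* .
\]
For each $q>0$, $g^q$ is the product of $|y_1|^{2q}$ with a function in $C_c^\infty$. All the $O$-terms below are uniform for $t\in[0,T]$ and vanish for $|y|\geq1$. For both choices of data, \eqref{eq:est} gives $\sigma+|u-\bar u|=O(y_1^2)$.

We shall compare the solution with an explicit approximation, by means of two lemmas. The second is proved in Section~\ref{sec:lem}.

\begin{lemma}\label{lem:stab}
Let $(\tilde\sigma,\tilde u)$ be $C^1$, with $0\le\tilde\sigma\le\rho_*^\theta$, equal to $(0,\bar u)$ for $|y|\geq1$ and to $(\sigma,u)$ at $t=0$. Assume that it satisfies \eqref{eq:sigma}, with $s=0$, up to errors $O(|y_1|^{\omega})$. If $0<\tau<\omega+\frac12$, then for all $t\le T$
\[
\int|y_1|^{-2\tau}\big(|\sigma-\tilde\sigma|^2+|u-\tilde u|^2\big)\,dx<\infty .
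\]
\end{lemma}

\begin{proof}
Since $h'$ is Lipschitz, $Z=(\sigma-\tilde\sigma,u-\tilde u,0)$ satisfies $\cL Z=O(|Z|+|y_1|^\omega)$. For $\eta>0$ the weight $\psi=(y_1^2+\eta)^{-\tau}$ is transported by $\bar u$, and $|y_1||\nabla\psi|\le C\psi$. Hence $D_t\psi+c|\nabla\psi|\le C\psi$, uniformly in $\eta$. Apply Lemma~\ref{lem:L2} and Gronwall's lemma, and let $\eta\to0$.
\end{proof}

\begin{lemma}\label{lem:sing}
Let $\nu\notin\N$. Let either $J(z)=|z|^{2\nu}$ and $\tau=2\nu+\frac12$, or $J(z)=z|z|^{2\nu}$ and $\tau=2\nu+\frac32$. If $\phi\in C_c^\infty(\R^d)$, $\phi(0)\ne0$ and $|y_1|^{-\tau}v\in L^2$, then $J(y_1)\phi+v\notin H^\tau$.
\end{lemma}

\paragraph{The perfect gas.} Let $(\sigma^\circ,u^\circ)$ be the solution for $b=0$ with data $(g,x)$. Put $w^\circ=u^\circ-\bar u$ and $\bar\sigma=(1+t)^{-d\theta}g(y)$. Fix $m>\max(2\nu+\frac32,3+\frac d2)$. For small $\eps$, the previous subsection gives $(\sigma^\circ,w^\circ)\in C(\R_+;H^m)$, so these functions are $C^3$ in space. They are $O(y_1^2)$ by \eqref{eq:est}, so their gradients are $O(|y_1|)$. Therefore
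\[
\Big(\pt_t+\bar u\cdot\nabla+\frac{d\theta}{1+t}\Big)(\sigma^\circ-\bar\sigma)=-w^\circ\cdot\nabla\sigma^\circ-\theta\sigma^\circ\dv w^\circ=O(|y_1|^3).
\]
Integrating in time, and then using Taylor's formula, we get
\begin{equation}\label{eq:sc}
\sigma^\circ-\bar\sigma=O(|y_1|^3),\qquad \nabla(\sigma^\circ-\bar\sigma)=O(y_1^2).
\end{equation}

\paragraph{The case $\pi_0=g$.} Here $\sigma_0-g=-\theta b\,g^\nu+O(|y_1|^{4\nu-2})$, and the gradient of $\sigma_0-g$ is $O(|y_1|^{2\nu-1})$. Take
\[
\tilde u=u^\circ,\qquad \tilde\sigma=\sigma^\circ+\sigma_1,\qquad \sigma_1=(1+t)^{-d\theta}(\sigma_0-g)(y).
\]
By \eqref{eq:est}, $2^{-\theta}\bar\sigma\le\sigma^\circ\le2^\theta\bar\sigma$, so $0\le\tilde\sigma\le\rho_*^\theta$ for small $\eps$. The errors in the two equations are
\[
w^\circ\cdot\nabla\sigma_1+\theta\sigma_1\dv w^\circ\qquad\text{and}\qquad\nabla\big(h(\tilde\sigma)-\gamma(\sigma^\circ)^2\big).
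\]
Both are $O(|y_1|^{2\nu+1})$. So Lemma~\ref{lem:stab} applies with $\tau=2\nu+\frac12$. As $\Pi$ is Lipschitz, $|y_1|^{-\tau}(\pi-\Pi(\tilde\sigma))\in L^2$. From $\Pi(z)=z+\theta bz^\nu+O(z^{2\nu-1})$ and \eqref{eq:sc} we obtain
\[
\Pi(\tilde\sigma)=\sigma^\circ+\theta b\big((1+t)^{-d\theta\nu}-(1+t)^{-d\theta}\big)g^\nu(y)+O\big(|y_1|^{2\nu+1}+|y_1|^{4\nu-2}\big).
\]
Both exponents in the remainder exceed $2\nu$, so its product with $|y_1|^{-\tau}$ is in $L^2$. The coefficient of $g^\nu$ is nonzero for $t>0$, and $\sigma^\circ(t)\in H^\tau$. By Lemma~\ref{lem:sing}, $\pi(t)\notin H^{2\nu+1/2}$.

\paragraph{The case $\sigma_0=g$.} Take
\[
\tilde\sigma=\sigma^\circ,\qquad \tilde u=u^\circ+\xi(t)(\nabla g^{\nu+1})(y),\qquad \xi(t)=-\frac{(\gamma^2-1)b}{1+t}\int_0^t(1+t')^{-d\gamma}\,dt' .
\]
The correction $\tilde u-u^\circ$ is $O(|y_1|^{2\nu+1})$, and its gradient is $O(|y_1|^{2\nu})$. So the error in the first equation is $O(|y_1|^{2\nu+2})$. In the second equation, the correction changes $\pt_tu+(u\cdot\nabla)u$ by
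\[
\Big(\xi'+\frac\xi{1+t}\Big)(\nabla g^{\nu+1})(y)+O(|y_1|^{2\nu+2}).
\]
By \eqref{eq:h}, \eqref{eq:sc} and $\theta(\nu+1)=\gamma$, the additional pressure term is
\[
\nabla\big(h(\sigma^\circ)-\gamma(\sigma^\circ)^2\big)=\frac{(\gamma^2-1)b}{(1+t)^{1+d\gamma}}(\nabla g^{\nu+1})(y)+O\big(|y_1|^{2\nu+2}+|y_1|^{4\nu-1}\big).
\]
The main terms cancel by the choice of $\xi$. Lemma~\ref{lem:stab} applies with $\omega=\min(2\nu+2,4\nu-1)>2\nu+1$ and $\tau=2\nu+\frac32$. It gives
\[
u_1-\bar u_1=w_1^\circ+\xi(t)(\pt_1g^{\nu+1})(y)+v,\qquad |y_1|^{-\tau}v\in L^2 .
\]
Now $\pt_1g^{\nu+1}=y_1|y_1|^{2\nu}\phi$ with $\phi\in C_c^\infty$ and $\phi(0)\neq0$. Also $\xi(t)\ne0$ for $t>0$, and $w^\circ(t)\in H^\tau$. By Lemma~\ref{lem:sing}, $(u-\bar u)(t)\notin H^{2\nu+3/2}$. This completes the proof of Theorem~\ref{thm:reg}. \qed

\section{Technical tools}\label{sec:tec}

\subsection{Lemmas~\ref{lem:scale} and~\ref{lem:sing}}\label{sec:lem}

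\begin{proof}[Proof of Lemma~\ref{lem:scale}]
Subtract from $g$ its first order Taylor polynomial at $y_0$. Multiply the result by a fixed cut-off function, equal to $1$ on $B(y_0,\frac12)$ and supported in $B(y_0,1)$. We obtain $\tilde g$ with $\|\tilde g\|_{H^m}\le CR$ and $|\tilde g(y)|\le CR|y-y_0|^{1+\alpha_0}$.

Let $v(z)=r^{-1}\tilde g(y_0+rz)$, and let $\mathcal B$ be an open ball containing the support of $\chi$. For small $r$ we have $v=g_r$ on $\mathcal B$. The norm of $H^m(\mathcal B)$ is equivalent to the sum of the $L^2$ norm and the seminorm of top order. Hence
\[
\|\chi g_r\|_{H^m}\le C_\chi\big(\|v\|_{L^2(\mathcal B)}+\|v\|_{\dot H^m(\R^d)}\big)\le C_\chi R\,\big(r^{\alpha_0}+r^{m-1-d/2}\big). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sing}]
Let $N>\tau$ be an integer, and let $\delta_h^N$ be the $N$-th forward difference of step $h$ in the variable $y_1$. For any function in $H^\tau$, this difference has $L^2$ norm $o(h^\tau)$ as $h\to0$, by Plancherel's theorem and dominated convergence. The assumption on $v$ gives
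\[
\|\delta_h^Nv\|_{L^2(|y_1|<h)}\le2^N\|v\|_{L^2(|y_1|<(N+1)h)}=o(h^\tau).
\]
On the other hand, $J$ is homogeneous of degree $\tau-\frac12$, so
\[
h^{-\tau}\|\delta_h^N(J\phi)\|_{L^2(|y_1|<h)}\longrightarrow\|\delta_1^NJ\|_{L^2(-1,1)}\,\|\phi(0,\cdot)\|_{L^2(\R^{d-1})}.
\]
For $d=1$ the last factor is $|\phi(0)|$. Near $0$, $\delta^N_1J$ is the sum of $(-1)^NJ$ and a smooth function. Since $\nu\notin\N$, $J$ is not smooth at $0$. So the limit is positive, which proves the lemma.
\end{proof}

\subsection{Composition with nonnegative functions}\label{sec:comp}

We prove Proposition~\ref{prop:comp}. Fix integers $n>m$ and $N\geq2q+1$. For $j\geq0$ let $\cD_j$ be the set of dyadic cubes of side $2^{-j}$. For a cube $Q$, let $Q^*$ be the closed concentric cube with three times its side. For a continuous $g\geq0$ on $Q^*$ we set
\[
M_Q=\max_{Q^*}g,\qquad \omega_Q=\max_{Q^*}g-\min_{Q^*}g,\qquad a_Q(g)=M_Q^q\Big(\frac{\omega_Q}{M_Q}\Big)^N,
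\]
with $a_Q=0$ if $M_Q=0$. Note that $a_Q\le\omega_Q^q$. We also set
\[
E_Q=E_Q(g)=\min_{\deg P\le n}\|g-P\|_{L^\infty(Q^*)}.
\]
The distance from $F(g)$ to polynomials on $Q^*$ will be controlled by $E_Q$ and $a_Q$. The first lemma is classical.

\begin{lemma}\label{lem:E}
If $m>d/2$, then $\sum_{j\geq0}2^{j(2m-d)}\sum_{Q\in\cD_j}E_Q^2\le C\|g\|_{H^m}^2$. For each $j$ we also have $\sum_{Q\in\cD_j}M_Q^2\le C_j\|g\|^2_{H^m}$.
\end{lemma}

\begin{proof}
If $v$ has its spectrum in a ball of radius $C2^i$ centred at $0$, then
\[
|v(x)|^2\le C2^{id}\int(1+2^i|x-x'|)^{-d-1}|v(x')|^2\,dx' .
\]
Hence $\sum_{Q\in\cD_j}\|v\|^2_{L^\infty(Q^*)}\le C2^{d\max(i,j)}\|v\|_2^2$. Applied to the blocks $\Delta_ig$, this gives the second assertion. For the first, apply it to $\Delta_ig$ if $i\geq j$. If $i<j$, apply it to $D^{n+1}\Delta_ig$ and use Taylor's formula. We get
\[
\Big(2^{-jd}\sum_{Q\in\cD_j}E_Q^2\Big)^{1/2}\le C\sum_{i\geq j}2^{(i-j)d/2}\|\Delta_ig\|_2+C\sum_{i<j}2^{(i-j)(n+1)}\|\Delta_ig\|_2 .
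\]
Since $d/2<m<n+1$, Young's inequality for sequences concludes the proof.
\end{proof}

\begin{lemma}\label{lem:pert}
If $g,\tilde g\geq0$ and $|g-\tilde g|\le E$ on $Q^*$, then $a_Q(g)\le C(a_Q(\tilde g)+E^q)$.
\end{lemma}

\begin{proof}
If $\omega_Q(g)\le4E$, then $a_Q(g)\le(4E)^q$. Otherwise $\omega_Q(\tilde g)\geq\omega_Q(g)/2$ and $M_Q(\tilde g)\le2M_Q(g)$, and we use $a_Q=\omega_Q^N/M_Q^{N-q}$.
\end{proof}

The exponent $2q+\frac12$ comes from the next lemma.

\begin{lemma}\label{lem:poly}
Let $Q\in\cD_j$, and let $P$ be a polynomial of degree at most $n$ which is nonnegative on $Q^*$. For every $k\geq1$,
\[
2^{-kd}\sum_{Q'\in\cD_{j+k},\ Q'\subset Q}a_{Q'}(P)^2\le C\,k\,2^{-k(4q+1)}\,a_Q(P)^2,
\]
with $C$ independent of $k$, $Q$ and $P$.
\end{lemma}

\begin{proof}
We may assume that $Q$ has side $1$ and $M_Q=1$. Put $h=2^{-k}$. All norms on polynomials of degree at most $n$ are equivalent, so $|\nabla P|+|D^2P|\le C\omega_Q$ on $Q^*$.

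If $\omega_Q\le\frac12$, then $M_{Q'}\geq\frac12$ and $\omega_{Q'}\le Ch\omega_Q$. Hence $a_{Q'}\le Ch^Na_Q$, which is enough.

Assume now that $\omega_Q>\frac12$, so that $a_Q\geq2^{-N}$. Every $x\in(Q')^*$ is at distance at least $\frac12$ from the complement of $Q^*$. Therefore
\[
0\le P(x)-\tau|\nabla P(x)|+C\tau^2\qquad\text{for }0<\tau\le\tfrac12 .
\]
Taking $\tau=\frac12\sqrt{P(x)}$, or $\tau\to0$ if $P(x)=0$, we obtain Glaeser's inequality $|\nabla P(x)|\le C\sqrt{P(x)}$. With $M=M_{Q'}$ and $\omega=\omega_{Q'}$, it follows that $\omega^2\le Ch^2M$. We deduce that
\begin{equation}\label{eq:aQ}
a_{Q'}^2\le Ch^{4q}\frac{\omega}{M+h^2}.
\end{equation}
Indeed, if $M\geq h^2$ we use $a_{Q'}^2\le(\omega^2/M)^{2q}\,\omega/M$. If $M<h^2$ we use $a_{Q'}^2\le\omega^{2q}\le h^{4q-2}\omega$.

By equivalence of norms and scaling, $\omega\le Ch^{1-d}\int_{Q'}|\nabla P|$. Summing \eqref{eq:aQ}, we find
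\[
h^d\sum_{Q'}a_{Q'}^2\le Ch^{4q+1}\int_Q\frac{|\nabla P|}{P+h^2}\le Ch^{4q+1}\sum_{i=1}^d\int_Q\big|\pt_i\log(P+h^2)\big| .
\]
On a segment of $Q$ parallel to an axis, $P$ has at most $n$ intervals of monotonicity and takes its values in $[0,1]$. The variation of $\log(P+h^2)$ on this segment is thus at most $n\log(1+h^{-2})\le Ck$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
Put $\tau=m$ in case (a) and $\tau=m+1$ in case (b), so that $\tau<2q+\frac12$. We have $E_Q\le\omega_Q(g)/2\le B/2$. In case (b) we also have $\omega_Q(g)\le C2^{-j}$ for $Q\in\cD_j$. In both cases, therefore,
\begin{equation}\label{eq:Eq}
2^{j\tau}E_Q^q\le C2^{jm}E_Q .
\end{equation}
Adding $E_Q$ to a best approximation of $g$, we get a polynomial $P_Q$ of degree at most $n$ with
\[
0\le g\le P_Q\le g+2E_Q\le2B\qquad\text{on }Q^* .
\]

\emph{Step 1: summation over the scales.} Let $A_j=2^{j(2\tau-d)}\sum_{Q\in\cD_j}a_Q(g)^2$. For $Q'\subset Q$, Lemma~\ref{lem:pert} gives
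\[
a_{Q'}(g)\le C\big(a_{Q'}(P_Q)+E_Q^q\big),\qquad a_Q(P_Q)\le C\big(a_Q(g)+E_Q^q\big).
\]
Together with Lemma~\ref{lem:poly} and \eqref{eq:Eq}, this yields
\[
A_{j+k}\le C\,k\,2^{-k(4q+1-2\tau)}A_j+C_k\,2^{j(2m-d)}\sum_{Q\in\cD_j}E_Q^2 .
\]
Since $4q+1>2\tau$, we can fix $k$ so that the coefficient of $A_j$ is at most $\frac12$. As $a_Q\le B^{q-1}M_Q$, Lemma~\ref{lem:E} bounds $A_0,\dots,A_{k-1}$ by $C\|g\|_{H^m}^2$. Iterating the inequality and using Lemma~\ref{lem:E} again, we obtain
\begin{equation}\label{eq:sumA}
\sum_{j\geq0}A_j\le C\|g\|_{H^m}^2 .
\end{equation}

\emph{Step 2: approximation of $F(P_Q)$.} There is a polynomial $\tilde P_Q$ of degree at most $nN$ such that
\begin{equation}\label{eq:FP}
\|F(P_Q)-\tilde P_Q\|_{L^\infty(Q^*)}\le Ca_Q(P_Q)\le C\big(a_Q(g)+E_Q^q\big).
\end{equation}
To see this, let $M$ and $\omega$ be the maximum and the oscillation of $P_Q$ on $Q^*$. If $\omega\geq M/2$, take $\tilde P_Q=0$. Otherwise compose $P_Q$ with the Taylor polynomial of $F$ at $M$ of degree $N-1$. The error is then at most $CM^{q-N}\omega^N$.

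\emph{Step 3: local means.} Choose $\varphi\in C_c^\infty(B(0,1))$ whose moments of order at most $nN$ vanish, and whose Fourier transform has no zero on the support of the symbol of $\Delta_0$. A high power of the Laplacian applied to a concentrated mollifier has these properties. For $j\geq0$ let $K_j$ be the convolution with $2^{jd}\varphi(2^j\cdot)$. Then
\[
\Delta_j=T_jK_j,\qquad \nabla\Delta_j=2^jT_j'K_j,
\]
where $T_j$ and $T_j'$ are convolutions with fixed Schwartz functions, rescaled in the same way. For $x\in Q\in\cD_j$, the value $K_jv(x)$ depends only on $v$ in $Q^*$. It vanishes if $v$ is a polynomial of degree at most $nN$. In particular $|K_jg|\le CE_Q$ on $Q$, so
\begin{equation}\label{eq:Kg}
\sum_{j\geq0}4^{jm}\|K_jg\|_2^2\le C\|g\|_{H^m}^2 .
\end{equation}
The terms with $j=-1$ in (a) and (b) are bounded by $C\|g\|_2$, because $|F(g)|\le Cg$ and $|F'(g)|\le C$.

\emph{Step 4: proof of {\rm(a)}.} Since $F$ is Lipschitz on $[0,2B]$, we have $|F(g)-F(P_Q)|\le CE_Q$ on $Q^*$. By \eqref{eq:FP}, $|K_jF(g)|\le C(a_Q(g)+E_Q)$ on $Q$. The estimate now follows from \eqref{eq:sumA} and Lemma~\ref{lem:E}.

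For the continuity, choose $1\le q'<q$ with $m<2q'+\frac12$, and $\chi\in C_c^\infty(\R)$ equal to $1$ near $0$. The function $\eta^{q'-q}F(z)\chi(z/\eta)$ is of order $q'$ uniformly in $\eta>0$. The function $F(z)(1-\chi(z/\eta))$ is smooth. Letting $\eta\to0$, we see that $g\mapsto F(g)$ is a limit of continuous maps, uniformly on bounded sets.

\emph{Step 5: proof of {\rm(b)}.} Fix $x\in Q\in\cD_j$. Now $F'$ is Lipschitz on $[0,2B]$, and on $Q^*$ both $g$ and $P_Q$ differ from $g(x)$ by $O(2^{-j})$. Hence
\[
\big|F(g)-F(P_Q)-F'(g(x))(g-P_Q)\big|\le C2^{-j}E_Q\qquad\text{on }Q^* .
\]
Put $e_j=K_jF(g)-F'(g)K_jg$. By \eqref{eq:FP} and \eqref{eq:Eq}, $|e_j(x)|\le C(a_Q(g)+2^{-j}E_Q)$. By \eqref{eq:sumA} and Lemma~\ref{lem:E},
\[
\sum_{j\geq0}4^{j(m+1)}\|e_j\|_2^2\le C\|g\|_{H^m}^2 .
\]
Finally,
\[
\nabla\Delta_jF(g)-F'(g)\nabla\Delta_jg=2^jT_j'e_j+2^j[T_j',F'(g)]K_jg .
\]
Since $F'(g)$ is Lipschitz, Young's inequality shows that $2^j[T_j',F'(g)]$ is bounded on $L^2$, uniformly in $j$. We conclude by \eqref{eq:Kg}.
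\end{proof}

\end{document}
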